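\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{criterion}{Criterion}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Qb{\overline{\mathbb Q}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\Lie{\operatorname{Lie}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\pr{\mathrm{pr}}

\title{Algebraically independent entries of Frobenius matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homomorphism $f$ between the reductions of two abelian varieties over a number field acts on their de Rham cohomology by a $p$-adic matrix. We give a lower bound for the transcendence degree of this matrix which is inversely proportional to the rank of the obstruction to lifting $f$. The bound requires neither complex multiplication nor a condition on the Newton polygon, so it applies when the Hasse--Witt matrix is invertible. For instance, at an ordinary prime of a non-CM point on a unitary Shimura curve over a totally real field of degree $n$, the Frobenius matrix has at least $n$ algebraically independent entries. This is half of the expected number.
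\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $h$ be a Laurent polynomial with integer coefficients and $p$ a prime. Let $\alpha_s$ be the matrix formed by the coefficients of $x^{p^sv-u}$ in $h(x)^{p^s-1}$, where $u,v$ are interior lattice points of the Newton polytope. Vlasenko~\cite{V} showed that if the Hasse--Witt matrix $\alpha_1 \bmod p$ is invertible, then the limit
\begin{equation}\label{limit}
F=\lim_{s\to\infty}\alpha_{s+1}\,\alpha_s^{-1}
\end{equation}
exists. She conjectured that it is the matrix of Frobenius on the unit-root part of the cohomology of $h=0$, and this was confirmed in~\cite{HLYY,BV}. The eigenvalues of $F$ are therefore algebraic numbers. Its entries carry finer information: they give the position of the Frobenius eigenvectors with respect to differential forms defined over $\Q$. We study how many entries of such matrices are algebraically independent, in the case of the first cohomology group.

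\bigskip

Fix an embedding $\Qb\subset\C_p$. As in~\cite[\S5]{V}, we work over the ring of integers $\Z_q$ of a finite unramified extension $\Q_q$ of $\Q_p$. We say that an abelian variety $Y$ has \emph{good reduction} if it is defined over a number field contained in some $\Q_q$ and extends to an abelian scheme over $\Z_q$. We write $Y_0$ for the reduction. Subvarieties and homomorphisms are taken over $\Qb$ or $\overline{\F}_p$.

Let $H(Y)$ be the dual of $H^1_{dR}(Y/\Qb)$. The Hodge filtration gives an exact sequence
\[
0\to V(Y)\to H(Y)\to \Lie Y\to 0 .
\]
By comparison with crystalline cohomology, a homomorphism $f:Y_0\to Y_0'$ induces a linear map
\[
f_*:H(Y)\otimes\C_p\to H(Y')\otimes\C_p .
\]
We attach two integers to $f$:
\begin{align*}
t(f)&=\text{the transcendence degree of the field generated by the entries of $f_*$ in $\Qb$-bases},\\
\rho(f)&=\text{the rank of the induced map } V(Y)\otimes\C_p\to \Lie Y'\otimes\C_p .
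\end{align*}
If a non-zero multiple of $f$ lifts to characteristic zero, both vanish. To exclude this, as well as large liftable parts of $f$, we compare the graph $\Gamma_f\subset Y_0\times Y_0'$ with the subvarieties coming from characteristic zero. We call $f$ \emph{balanced} if
\begin{equation}\label{bal}
\dim(\Gamma_f\cap X_0')\le\frac{\dim Y}{\dim Y+\dim Y'}\,\dim X'
\end{equation}
for every abelian subvariety $X'\subset Y\times Y'$. Here $X'_0$ denotes the image of the reduction of $X'$.

\begin{theorem}\label{main}
Let $Y,Y'$ be abelian varieties with good reduction, of dimensions $b\ge r\ge1$. If $f:Y_0\to Y_0'$ is balanced, then $\rho(f)>0$ and
\[
t(f)\;\ge\;\frac{2br}{(b+r)\,\rho(f)} .
\]
\end{theorem}

Thus the bound is strongest when $f_*$ comes close to preserving the Hodge filtration. This is forced to happen when $f$ commutes with a CM field whose action has a very unequal signature.

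Let $A$ be an abelian variety of dimension $g$ with an action of a CM field $K$ of degree $2n$. For each embedding $\sigma:K\to\Qb$, the eigenspace $H(A)_\sigma$ has dimension $m=g/n$. Put
\[
a_\sigma=\dim(\Lie A)_\sigma,\qquad \nu=\sum_{\sigma}\min(a_\sigma,m-a_\sigma).
\]
If the signature is $(1,m-1)$ at one infinite place and definite at the others, then $\nu=2$. These are the abelian varieties parametrized by unitary Shimura varieties uniformized by a ball, and $m=\nu=2$ is the case of Shimura curves.

When $A_0$ is ordinary, that is, when its Hasse--Witt matrix is invertible, the unit-root subspace of $H^1_{dR}(A)\otimes\C_p$ maps isomorphically onto $H^1(A,\cO_A)\otimes\C_p$. The matrix of Frobenius on this subspace, in a $\Qb$-basis of $H^1(A,\cO_A)$, will be called the \emph{unit-root matrix}. For the Jacobian of a non-degenerate curve $h=0$ it is the matrix~\eqref{limit}, up to transposition and the choice of basis.

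\begin{theorem}\label{frob}
Let $A$ have good reduction over $\Z_q$, and let $\pi$ be the $q$th power Frobenius endomorphism of $A_0$. Suppose that $\End(A)\otimes\Q=K$ and that these endomorphisms are defined over $\Q_q$.
\begin{itemize}
\item[(i)] If the eigenvalues of $\pi_*$ on each $H(A)_\sigma\otimes\C_p$ have multiplicity at most $m/2$, then $t(\pi)\ge g/\nu$.
\item[(ii)] If $m=\nu=2$ and $A_0$ is ordinary, then $n\le t(\pi)\le 2n$, and at least $n-2$ entries of the unit-root matrix are algebraically independent.
\end{itemize}
\end{theorem}

The Gauss--Manin connection provides a second source of homomorphisms. If $A$ and $A'$ are fibres of a family at two algebraic points of one residue disc, then $A_0=A'_0$. The identity map $f$ induces parallel transport, so the entries of $f_*$ are $p$-adic values of solutions of the Picard--Fuchs system.

\begin{theorem}\label{transport}
Let $A,A'$ be abelian varieties of dimension $g$ with good reduction such that $\Hom(A,A')=0$. Every isogeny $f:A_0\to A'_0$ satisfies $t(f)\ge g/\rho(f)$. If $f$ commutes with actions of $K$ on $A$ and $A'$ having the same multiplicities $a_\sigma$, then $t(f)\ge g/\nu$.
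\end{theorem}

\bigskip

The entries of $f_*$ are $p$-adic periods in the sense of Andr\'e~\cite{An} and Ancona--Fr\u{a}\c{t}il\u{a}~\cite{AF}. These authors formulated an analogue of Grothendieck's period conjecture, and the corresponding upper bound for the transcendence degree is proved in~\cite{AF}. The survey~\cite{Anc} records Kummer motives as the only verified case, where the conjecture amounts to the transcendence of a $p$-adic logarithm. The classical model for our results is Chudnovsky's theorem~\cite{Ch}, which gives two algebraically independent numbers among the complex periods and quasi-periods of an elliptic curve.

We do not reach the full conjecture. In Theorem~\ref{frob}~(ii) the expected value is $2n$, and for large $m$ the gap in~(i) is wider. For the Frobenius of an ordinary elliptic curve without complex multiplication our bound is $1$, while $2$ is expected.

\bigskip

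The proof rests on a system of congruences modulo powers of $p$. Although $f$ does not lift to the abelian varieties, a multiple of it lifts to the $p$-adic completions of their universal vector extensions. Theta functions and their derivatives, restricted to the graph of this lift, take very few values modulo $p^N$: the logarithm of their number grows only like $N^{\rho(f)+1}$.

The other ingredients are borrowed. Constructing an auxiliary function which is small on a whole domain by the box principle is Waldschmidt's idea~\cite{Wa}. Sections of fixed level and growing degree on a universal extension occur in Mochizuki's Hodge--Arakelov theory~\cite{Mo}. The zero estimate and the criterion for algebraic independence are due to Philippon~\cite{Ph1,Ph2}. The final passage to high powers is the usual trick of redundant variables.

\bigskip

Section~\ref{sec:lemmas} contains the congruences and three other lemmas. We combine them in Section~\ref{sec:proof} to obtain Theorem~\ref{main}. Theorems~\ref{frob} and~\ref{transport} are deduced in Section~\ref{sec:appl}, and Section~\ref{sec:ex} treats the genus two curve from~\cite{V}.

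\section{Lemmas on sections over the universal vector extension}\label{sec:lemmas}

Throughout this section $X=Y\times Y'$, $a=b+r$, $\rho=\rho(f)$ and $H=H(X)\otimes\C_p$. Let $W_f\subset H$ be the graph of $f_*$. It has dimension $2b$.

A subspace $S\subset H$ will be called \emph{special} if $S=IH$ for a right ideal $I$ of the semisimple algebra $\End(X)\otimes\C_p$. By the double centralizer theorem, the special subspaces are exactly those stable under the centralizer of this algebra, and $S$ determines $I$. Ideals defined over $\Q$ correspond to the spaces $H(X')\otimes\C_p$ for abelian subvarieties $X'\subset X$. For a subspace $W\subset H$ of dimension $2b$ we consider the condition
\begin{equation}\label{ss}
\dim(W\cap S)\le\frac ba\,\dim S\qquad\text{for all special } S .
\end{equation}

\begin{lemma}\label{open}
\begin{itemize}
\item[(i)] The homomorphism $f$ is balanced if and only if $W_f$ satisfies~\eqref{ss}.
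\item[(ii)] Condition~\eqref{ss} is Zariski open in $W$.
\item[(iii)] If $f$ is balanced, then so are its non-zero multiples and the maps $f\times\dots\times f:Y_0^e\to (Y_0')^e$.
\end{itemize}
\end{lemma}

\begin{proof}
For $S=H(X')\otimes\C_p$, inequality~\eqref{ss} is~\eqref{bal} multiplied by two. To prove~(i) it is thus enough to show that the function
\[
d(S)=\dim(W_f\cap S)-\tfrac ba\dim S
\]
attains its maximum at an ideal defined over $\Q$. Since $d(S+S')+d(S\cap S')\ge d(S)+d(S')$, there is a largest special subspace $IH$ at which $d$ is maximal.

The group of all field automorphisms of $\C_p$ acts on $\End(X_0)\otimes\C_p$ through the second factor. For a right ideal $J$ of this algebra, $\dim JH$ is the trace of an idempotent generating $J$. Traces of endomorphisms of $X_0$ are rational, so $\dim JH$ is invariant under the action. As $W_f$ is the image of an idempotent of $\End(X_0)\otimes\Q$, the function $d$ is invariant as well. Hence $I$ is stable under all automorphisms of $\C_p$, and so it is defined over $\Q$.

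The special subspaces of a given dimension form a closed subset of a Grassmannian. Since this subset is projective, (ii) follows.

For a multiple of $f$, statement~(iii) holds because an isogeny of $X$ permutes its abelian subvarieties. For a product, let $X'\subset X^e$, let $X''$ be its image in the last factor, and let $X'''\subset X^{e-1}$ be the identity component of the kernel. Then
\[
\dim(\Gamma_f^e\cap X'_0)\le\dim(\Gamma_f\cap X_0'')+\dim(\Gamma_f^{e-1}\cap X_0'''),
\]
and we conclude by induction on $e$.
\end{proof}

Choose a number field $K_0\subset\Q_q$ over which $Y,Y'$ are defined, with $q$ large enough for $f$ to be defined over $\F_q$. We keep the same letters for the integral models. Let $E,E'$ be the universal vector extensions of $Y,Y'$. Then $G=E\times E'$ is the universal vector extension of $X$:
\[
0\to V(X)\to G\xrightarrow{\ \pr\ } X\to0,\qquad \Lie G=H(X).
\]
For $u\in\Lie G$ we write $\partial_u$ for the corresponding invariant derivation. The fibres of $\pr$ are affine spaces, so it makes sense to speak of the degree of a function along them. Translations are affine maps between fibres, and hence the $\partial_u$ do not increase this degree.

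Fix a very ample line bundle $L$ on the model of $X$, and integral sections $s_0,\dots,s_l$ over $K_0$ which define an embedding. We number them so that $s_0$ generates $L$ along the zero section. For integers $D,k\ge1$ put
\[
\Lambda(D,k)=\{\text{sections of $\pr^*L^D$ over $G_{\Z_q}$ of degree at most $k$ along the fibres}\}.
\]
All constants below, including those implied by $\ll$, are independent of $D$, $k$ and $N$.

We use two standard facts. By Drinfeld's rigidity lemma~\cite[1.1.3]{Ka}, the product of $f$ with a suitable power of $p$ lifts to a homomorphism over $\Z_q/p^2$. We replace $f$ by this multiple, which changes neither $t(f)$ nor $\rho(f)$. Secondly, the universal vector extension is a crystal~\cite[Ch.~II, \S1]{MM}. Since the divided powers on $(p^2)$ are topologically nilpotent, there is a homomorphism of $p$-adic completions
\[
\varphi:\widehat E\to\widehat{E'}
\]
which modulo $p^2$ is induced by $f$, and whose derivative is $f_*$. Put $\psi=(\mathrm{id},\varphi):\widehat E\to\widehat G$.

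\begin{lemma}\label{cong}
Let $\Lambda_N\subset\Lambda(D,k)$ consist of those $P$ for which $\psi^*P\equiv0 \bmod p^N$. For $N\ge k$ one has
\[
\log\,[\Lambda(D,k):\Lambda_N]\;\ll\;D^b\,k^{b-\rho}\,N^{\rho+1}.
\]
\end{lemma}

\begin{proof}
Modulo $p^2$ the derivative of $\psi$ maps $V(Y)$ into $V(X)$. After choosing a complement to $V(X)$ in the $\Z_q$-module $\Lie G$, we may write
\[
d\psi(v)=\lambda(v)+p^2\mu(v),\qquad v\in V(Y),
\]
with integral linear maps $\lambda$ and $\mu$ taking values in $V(X)$ and in the complement respectively. The map $\mu$ has rank $\rho$, so its kernel $V_1$ is a direct summand of $V(Y)$ of rank $b-\rho$.

The number $p^{2i}/i!$ is divisible by $p^i$. Hence $\sum_i p^{2i}\partial_u^i/i!$ converges, and it is the translation by a point $\exp(p^2u)$ of $\widehat G$ which is trivial modulo $p$. On the completed vector group we have
\[
\psi(v)=\lambda(v)+\exp(p^2\mu(v)).
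\]
Indeed, both sides are homomorphisms with the same derivative, so in characteristic zero they have the same Taylor series in $v$.

Trivialize $L$ on an affine open set $U\subset X$, so that $P\in\Lambda(D,k)$ becomes a function on $\pr^{-1}(U)$. Let $x$ be a section of $\widehat E\to\widehat Y$ over an affine open set whose reduction is mapped into $U$ by $(\mathrm{id},f)$. Over this set, $\widehat E$ is parametrized by the points $x+v$, and
\[
P(\psi(x+v))=\sum_{i\ge0}\frac{p^{2i}}{i!}\,\bigl(\partial_{\mu(v)}^{\,i}P\bigr)\bigl(\psi(x)+\lambda(v)\bigr).
\]
The $i$th term is divisible by $p^i$. As a polynomial in $v$ it has total degree at most $k+i$, and degree at most $k$ along $V_1$.

Now let $P\in\Lambda_j$. Then $p^{-j}\psi^*P \bmod p$ is a section on $E_{\F_q}$ of the pullback of $L_1^D$, where $L_1=(\mathrm{id},f)^*L$ is a fixed line bundle on $Y_{\F_q}$. By the above formula it has degree at most $k+j$ along the fibres and at most $k$ along $V_1$. It vanishes exactly when $P\in\Lambda_{j+1}$.

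Filter the space of such sections by total degree, and choose coordinates on $V(Y)$ adapted to $V_1$. The leading form of a section is a homogeneous polynomial on $V(Y)$ with coefficients in $H^0(Y_{\F_q},L_1^D)$. At most $(k+1)^{b-\rho}(k+j+1)^\rho$ monomials can occur in these forms. Therefore
\[
\log\,[\Lambda_j:\Lambda_{j+1}]\ll D^bk^{b-\rho}(k+j)^\rho ,
\]
and we sum over $0\le j<N$.
\end{proof}

Fix bases $\partial_1,\dots,\partial_{2b}$ of $\Lie E$ and $\partial_{2b+1},\dots,\partial_{2a}$ of $\Lie E'$ which are defined over $K_0$ and are also bases over $\Z_q$. The \emph{house} of an algebraic number is the largest absolute value of its complex conjugates. The next lemma supplies many sections whose derivatives have controlled size. It is essential that $k$ may be much larger than $D$.

\begin{lemma}\label{basis}
Let $c\ge1$. There are an integer $\Delta\ge1$ and a constant $C$ with the following property. For $k\ge2$ and $1\le D\le k$, the module $\Lambda(D,k)$ contains a family of $\asymp(Dk)^a$ linearly independent sections $P_j$ such that the numbers
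\[
\Delta^k\,\partial^\tau(P_j/s_0^D)(0),\qquad \tau\in\Z_{\ge0}^{2a},\quad|\tau|\le ck,
\]
are integers of $K_0$ with house at most $\exp(Ck\log k)$.
\end{lemma}

\begin{proof}
Over $K_0$, the connections on $L$ form a torsor over $X$ under $H^0(X,\Omega^1)$. Its class in $H^1(X,\cO)\otimes H^0(X,\Omega^1)$ is non-degenerate because $L$ is ample. So this torsor is isomorphic to $G$, and $\pr^*L$ carries a tautological connection $\nabla$. For a local generator $s$ of $L$ and $u\in\Lie G$, the function $\nabla_us/s$ has degree at most one. Its linear part $\ell_u$ depends only on the image of $u$ in $\Lie X$, and $u\mapsto\ell_u$ identifies $\Lie X$ with the dual of $V(X)$.

Choose $u_1,\dots,u_a$ lifting a basis of $\Lie X$. Multiplying them by a power of $p$, we may assume that the operators $\nabla_{u_i}$ are integral. We use the same notation for the induced operators on $\pr^*L^D$. Let $s$ run over a maximal linearly independent set of monomials of degree $D$ in $s_0,\dots,s_l$; there are $\asymp D^a$ of them. For the $P_j$ we take
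\[
\nabla_{u_1}^{\beta_1}\cdots\nabla_{u_a}^{\beta_a}\,s,\qquad|\beta|\le k .
\]
Such a section has degree $|\beta|$ and leading form $D^{|\beta|}\ell_{u_1}^{\beta_1}\cdots\ell_{u_a}^{\beta_a}s$. These sections are therefore linearly independent.

In the trivialization given by $s_0^D$, the operator $\nabla_{u_i}$ is $\partial_{u_i}+D\gamma_i$ with $\gamma_i=\nabla_{u_i}s_0/s_0$. Choose generators of the affine algebra of $\{s_0\ne0\}\subset G_{K_0}$ which include all $s_i/s_0$ and $\gamma_i$, and express their derivatives as polynomials in these generators. Then $\partial^\tau(P_j/s_0^D)$ is obtained from a monomial of degree at most $k$ by at most $(c+1)k$ operations. Each operation raises the degree by a bounded amount, introduces a fixed denominator, and multiplies the sum of the houses of the coefficients by $O(k)$. Evaluation at $0$ gives the estimate.
\end{proof}

The last lemma is a case of Philippon's zero estimate~\cite{Ph1}. We repeat the argument because the constant must be independent of $D$, $k$ and $W$.

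\begin{lemma}\label{zero}
There are a constant $c_0\ge1$ and a finite set $\Sigma$ of proper abelian subvarieties of $X$ with the following property. Let $W\subset H$ have dimension $2b$ and satisfy~\eqref{ss}. Suppose that its image in $\Lie X\otimes\C_p$ is not contained in $\Lie X'\otimes\C_p$ for any $X'\in\Sigma$. If $1\le D\le k^{2b/a-1}$, then every non-zero $P\in\Lambda(D,k)$ has a derivative along $W$ of order at most $c_0k$ which does not vanish at $0$.
\end{lemma}

\begin{proof}
We work over $\C_p$. The functions of degree at most one form a vector bundle on $X$ which is an extension of trivial bundles. Its projectivization $\overline G$ compactifies $G$, and the class $\xi$ of $\cO(1)$ is nef with $\xi^{a+1}=0$. Sections of $\pr^*L^{2D}$ of degree at most $k$ are sections of the nef line bundle $\cN=\cO(k)\otimes L^{2D}$, and
\begin{equation}\label{degG}
\deg_{\cN}\overline G\le C_1D^ak^a
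\end{equation}
with $C_1\ge1$ depending only on $X$ and $L$. Let $\Sigma$ be the set of proper abelian subvarieties of $L$-degree at most $C_1$. It is finite.

Let $\cI_i\subset\cO_G$ be the ideal generated locally by the derivatives of $P$ along $W$ of order at most $i$. It does not depend on the trivialization of $L$. Suppose that $\cI_{2aT}$ vanishes at $0$ for some integer $T\ge1$. We shall bound $T$.

\smallskip
\emph{An algebraic subgroup.} The zero sets $Z_j$ of $\cI_{jT}$, for $0\le j\le2a$, form a decreasing chain of non-empty proper closed subsets of $G$. Hence $\dim Z_j=\dim Z_{j+1}$ for some $j$. Let $Z$ be a component of $Z_{j+1}$ of this dimension, and let $G'\ne G$ be the identity component of its stabilizer. Let $\cJ$ be the sum of the pullbacks of $\cI_{jT}$ under the translations by all $z\in Z$. Its zero set $\{x:x+Z\subset Z_j\}$ is a finite union of cosets of $G'$. The derivatives along $W$ of order at most $T$ of elements of $\cJ$ vanish on $G'$, because $G'+Z\subset Z_{j+1}$.

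\smallskip
\emph{Its multiplicity.} Put $s=\dim W-\dim(W\cap\Lie G')$, and choose $w_1,\dots,w_s\in W$ independent modulo $\Lie G'$. Let $R$ be the local ring of $G$ at the generic point of $G'$. Taylor expansion along the $w_i$ gives a ring homomorphism
\[
R/\cJ R\to\C_p(G')[y_1,\dots,y_s]/(y_1,\dots,y_s)^{T+1}.
\]
It is surjective on residue fields and on cotangent spaces, and hence surjective. So $R/\cJ R$ has length at least $\binom{T+s}{s}$.

\smallskip
\emph{Its degree.} The ideal $\cJ$ is generated by sections of $\cN$. To see this, take $z\in Z$ and $\vartheta\in H^0(X,L^D)$, and expand
\[
P(x+z+\exp w)\;\vartheta(\pr(x-z-\exp w))
\]
as a formal power series in $w\in W$. By the theorem of the square, its coefficients are sections of $\cN$. Wherever $\vartheta(\pr(x-z))\ne0$, those of order at most $jT$ generate the translate of $\cI_{jT}$ by $z$.

Choose linear combinations of these sections which form a system of parameters in $R$. Intersect their divisors one at a time, discarding at each step the components which do not contain $G'$. As $\cN$ is nef, discarding cannot increase the degree. As $R$ is regular, the final multiplicity of $G'$ is at least the length of $R/\cJ R$.

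Let $X'=\pr(G')$, $a'=\dim X'$ and $v=\dim(G'\cap V(X))$. The closure of $G'$ is fibred over $X'$ in linear spaces of dimension $v$, so its $\cN$-degree is at least $D^{a'}k^v\deg_LX'$. With~\eqref{degG} we obtain
\begin{equation}\label{bezout}
\binom{T+s}{s}\deg_LX'\le C_1D^{a-a'}k^{a-v}.
\end{equation}

\smallskip
\emph{Conclusion.} The group $G'$ is a vector extension of $X'$. By the universal property, it contains the image of the universal vector extension of $X'$. Thus $\Lie G'$ contains $H(X')\otimes\C_p$, with codimension $v-a'$. Condition~\eqref{ss} gives
\[
s\ge2b-\frac{2b}{a}\,a'-(v-a')=(a-v)+\Bigl(\frac{2b}a-1\Bigr)(a-a').
\]
So the right-hand side of~\eqref{bezout} is at most $C_1k^s$.

If $s=0$, then $v=a$ because $2b\ge a$. Since $G'\ne G$, we get $X'\ne X$, and~\eqref{bezout} shows that $X'\in\Sigma$. But $W\subset\Lie G'$, contrary to the hypothesis. Therefore $1\le s\le2a$, and~\eqref{bezout} yields $T\le(2a)!\,C_1k$.
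\end{proof}

\section{Proof of Theorem 1}\label{sec:proof}

We need the following special case of the main criterion of Philippon~\cite[Th\'eor\`eme~2.11]{Ph2}, which is valid at every place of a number field.

\begin{criterion}
Let $K_0\subset\C_p$ be a number field, $\Omega$ a neighbourhood of a point $\theta\in\C_p^d$, and $\kappa>1$. Suppose that for every large integer $k$ there is a finite family of polynomials $Q$ over the ring of integers of $K_0$ such that
\begin{itemize}
\item[(a)] their degrees are $O(k)$ and their coefficients have house at most $\exp(O(k\log k))$;
\item[(b)] they have no common zero in $\Omega$;
\item[(c)] each of them satisfies $|Q(\theta)|_p\le p^{-k^\kappa}$.
\end{itemize}
Then $K_0(\theta)$ has transcendence degree at least $\kappa-1$.
\end{criterion}

\begin{proof}[Proof of Theorem~\ref{main}]
We keep the notation of Section~\ref{sec:lemmas}. For a $2r\times2b$ matrix $M$ over $\C_p$, let $W_M\subset H$ be spanned by the derivations
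\[
\partial_{M,i}=\partial_i+\sum_{j=1}^{2r}M_{ji}\,\partial_{2b+j},\qquad1\le i\le2b .
\]
Let $\theta$ be the matrix of $f_*$, so that $W_\theta=W_f$.

We first check that $W_\theta$ satisfies the hypotheses of Lemma~\ref{zero}. Condition~\eqref{ss} holds by Lemma~\ref{open}. Suppose that the image of $W_\theta$ lies in $\Lie X'\otimes\C_p$ for a proper abelian subvariety $X'$. Compose $\psi$ with the projection to the abelian scheme extending $X/X'$. This homomorphism has zero derivative, so it is trivial on the formal group at the origin. Its reduction is then trivial on the connected group $E_0$. Hence $\Gamma_f\subset X_0'$, which contradicts~\eqref{bal}.

Both hypotheses of Lemma~\ref{zero} are open, by Lemma~\ref{open}~(ii) and the finiteness of $\Sigma$. So they hold for $W_M$ whenever $M$ lies in some neighbourhood $\Omega$ of $\theta$, independent of $k$.

Choose a real number $\kappa$ with
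\[
1<\kappa<1+\frac{2br}{a(\rho+1)},
\]
and for large $k$ put
\[
D=\lfloor k^{2b/a-1}\rfloor,\qquad N=\lceil k^\kappa\rceil .
\]
Since $b\ge r$, we have $1\le D\le k$. Moreover $(Dk)^r\asymp k^{2br/a}$, and hence
\begin{equation}\label{box}
D^bk^{b-\rho}N^{\rho+1}=o\bigl(k\,(Dk)^a\bigr).
\end{equation}
Take the sections $P_j$ of Lemma~\ref{basis} with $c=c_0$, and form their linear combinations with integer coefficients between $0$ and $2^k$. The logarithm of the number of combinations is $\gg k(Dk)^a$. By Lemma~\ref{cong} and~\eqref{box}, two of them are congruent modulo $\Lambda_N$. Their difference is a non-zero section $P$ with
\begin{equation}\label{small}
\psi^*P\equiv0 \mod p^N .
\end{equation}

For $\tau\in\Z_{\ge0}^{2b}$ with $|\tau|\le c_0k$, define a polynomial in the entries of $M$ by
\[
Q_\tau(M)=\Delta^k\,\partial_M^\tau(P/s_0^D)(0).
\]
These polynomials satisfy~(a) by Lemma~\ref{basis}, and~(b) by Lemma~\ref{zero}. As $\psi$ is a homomorphism with $d\psi(\partial_i)=\partial_{\theta,i}$, we have
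\[
Q_\tau(\theta)=\Delta^k\,\partial^\tau\bigl((P/s_0^D)\circ\psi\bigr)(0).
\]
The derivations on the right are integral and $s_0$ generates $L$ at the origin. So~\eqref{small} implies~(c).

The criterion gives $t(f)\ge\kappa-1$ for every admissible $\kappa$, that is,
\begin{equation}\label{weak}
t(f)\ge\frac{2br}{a(\rho+1)} .
\end{equation}
Finally, apply~\eqref{weak} to the product of $e$ copies of $f$, which is balanced by Lemma~\ref{open}~(iii). This multiplies $a,b,r,\rho$ by $e$ and leaves $t(f)$ unchanged. Thus
\[
t(f)\ge\frac{2br}{a(\rho+1/e)}\qquad\text{for all }e\ge1 .
\]
Since $t(f)$ is finite, $\rho$ is positive, and the theorem follows as $e\to\infty$.
\end{proof}

\section{Frobenius matrices and parallel transport}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{transport}]
Because $\Hom(A,A')=0$, every abelian subvariety of $A\times A'$ is a product $B\times B'$. Both projections of $\Gamma_f$ are finite, so
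\[
\dim\bigl(\Gamma_f\cap(B_0\times B'_0)\bigr)\le\min(\dim B,\dim B')\le\tfrac12\dim(B\times B').
\]
Thus $f$ is balanced, and Theorem~\ref{main} with $b=r=g$ gives $t(f)\ge g/\rho(f)$.

If $f$ commutes with $K$, the map defining $\rho(f)$ is the direct sum over $\sigma$ of maps from a space of dimension $m-a_\sigma$ to a space of dimension $a_\sigma$. Hence $\rho(f)\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frob}]
Write $H_\sigma=H(A)_\sigma\otimes\C_p$. As $\pi$ commutes with $K$, we again have $\rho(\pi)\le\nu$.

For $X=A\times A$ the special subspaces are the sums $\bigoplus_\sigma H_\sigma\otimes U_\sigma$ with $U_\sigma\subset\C_p^2$. The graph of $\pi_*$ meets $H_\sigma\otimes\C_p^2$ in a subspace of half the dimension. If $U_\sigma$ is a line, the intersection with $H_\sigma\otimes U_\sigma$ is zero or is isomorphic to an eigenspace of $\pi_*$ on $H_\sigma$. Under the hypothesis of~(i) it has dimension at most $m/2$. So $\pi$ is balanced by Lemma~\ref{open}~(i), and Theorem~\ref{main} proves~(i).

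In case~(ii) there is exactly one pair $\sigma_0,\overline\sigma_0$ of embeddings with $a_\sigma=1$. The unit-root subspace is $K$-linearly isomorphic to $H^1(A,\cO_A)\otimes\C_p$, so exactly one of the two eigenvalues on $H_{\sigma_0}$ is a unit. For $j\ge1$, the map $x\mapsto\tr(x\pi_*^j)$ takes rational values on $K$. It is therefore of the form $\tr_{K/\Q}(xc_j)$ with $c_j\in K$, which means that $\tr(\pi_*^j|H_\sigma)=\sigma(c_j)$. The characteristic polynomials on the spaces $H_\sigma$ are thus conjugate, and all of them have distinct roots. Now~(i) gives $t(\pi)\ge g/2=n$.

A polarization over the field of definition pairs $H_\sigma$ with $H_{\overline\sigma}$, and $\pi_*$ multiplies this pairing by $q$. So the block of $\pi_*$ at $\overline\sigma$ is a rational function over $\Qb$ of the block at $\sigma$. Each block is a $2\times2$ matrix with algebraic trace and determinant, and has transcendence degree at most $2$. This proves $t(\pi)\le2n$.

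In each of the $n-1$ pairs other than $\sigma_0,\overline\sigma_0$, one embedding has $a_\sigma=0$. The corresponding eigenspace of $H^1_{dR}(A)\otimes\C_p$ lies entirely in the unit-root subspace, so its block is a block of the unit-root matrix. The entries of that matrix therefore generate a field of transcendence degree at least $t(\pi)-2\ge n-2$.
\end{proof}

\section{An example}\label{sec:ex}

So far we have used Theorem~\ref{main} only with $b=r$. Taking $b>r$ gives algebraic independence even when $\rho(f)$ is as large as possible.

\begin{proposition}\label{generic}
Let $A$ have good reduction, dimension $g\ge2$ and $\End(A)=\Z$. If the eigenvalues of Frobenius are distinct, then $t(\pi)\ge2$.
\end{proposition}

\begin{proof}
Define $f:A_0^2\to A_0$ by $f(x,y)=\pi x+\pi^2y$, so that $t(f)=t(\pi)$. Put $H_A=H(A)\otimes\C_p$ and identify $\C_p^3$ with the polynomials of degree at most two. Up to a sign in one coordinate, $W_f$ is the kernel of
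\[
H_A\otimes\C_p^3\to H_A,\qquad x\otimes Q\mapsto Q(\pi_*)x .
\]
The special subspaces are the $H_A\otimes U$. If $\dim U=d\ge1$, the polynomials in $U$ have at most $3-d$ common roots. So the map has rank at least $2g-3+d\ge2gd/3$ on $H_A\otimes U$, which is condition~\eqref{ss}. Since $\rho(f)\le g$, Theorem~\ref{main} gives $t(f)\ge4/3$.
\end{proof}

Consider the curve
\[
y^2=x^5+2x^2+x+1
\]
at $p=11$, for which the trace and determinant of the limit~\eqref{limit} are computed to three $11$-adic digits in~\cite[\S5]{V}. The quintic is irreducible modulo $3$, and modulo $2$ it equals $(x^2+x+1)(x^3+x^2+1)$. Its Galois group contains a $5$-cycle and a transposition, and so it is $S_5$. By Zarhin's theorem~\cite{Za}, the Jacobian of $y^2=Q(x)$ has endomorphism ring $\Z$ whenever $Q$ has degree at least $5$ and full symmetric Galois group.

The Frobenius eigenvalues found in~\cite{V} are
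\[
-2\pm\sqrt{-7},\qquad\frac{1\pm\sqrt{-43}}2 ,
\]
and they are distinct. By Proposition~\ref{generic}, at least two entries of the $4\times4$ Frobenius matrix in the basis $x^i\,dx/y$, $0\le i\le3$, are algebraically independent $11$-adic numbers.

\end{document}
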